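\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\e{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\Lip{\operatorname{Lip}}

\title{Hamilton-Jacobi Limit of a Subdiffusion Jump-Renewal Equation\\ in a Heterogeneous Medium, with Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trapping that causes subdiffusion is seldom uniform in space. We consider the hyperbolic limit of an age-structured jump-renewal equation whose jump rate depends on age and position. Calvez, Gabriel and Mateos Gonz\'alez justified the limiting Hamilton-Jacobi equation for the rate $\mu/(1+a)$ and semi-concave data, and left open the case of a variable exponent $\mu(x)$. We prove convergence for a wide class of rates which are only uniformly continuous in space, with continuous initial data and unbounded initial ages. For Lipschitz data we give an error estimate valid at all times and positions. For Gaussian jumps and an exponent $\mu\in C^\alpha$, $0<\alpha\le2$, we determine the exact order of the worst-case error. It is $\e^{2\alpha}+\e|\ln\e|$ in dimension one, and $\e^{2\alpha/(2+\alpha)}+\e|\ln\e|$ in higher dimensions.
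\end{abstract}

\section{Introduction}

\subsection{Model description}

A molecule in a crowded cell may stay trapped for very long periods between two displacements. Continuous time random walks \cite{MW} describe this motion. They become Markovian when the time elapsed since the last jump, or age, is added to the state of the walker \cite{VR}. Suppose that the medium varies over distances $1/\e$ times larger than a jump. In the hyperbolic scaling, the density of walkers of age $a>0$ at position $x\in\RR^d$ solves
\begin{equation}\label{eq:n}
\left\{\begin{aligned}
&\e\,\partial_t n_\e+\partial_a n_\e+\beta(x,a)\,n_\e=0,\\
&n_\e(t,x,0)=\int_0^\infty\!\!\int_{\RR^d}\omega(z)\,\beta(x-\e z,a)\,n_\e(t,x-\e z,a)\dd z\dd a,\\
&n_\e(0,x,a)=n_\e^0(x,a)\ge0 .
\end{aligned}\right.
\end{equation}
We consider the minimal non-negative solution along characteristics, which is written explicitly in Section~\ref{sec:red}.

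\begin{hyp}[Jump kernel and jump rate]\label{hyp:coef}
The kernel $\omega$ is a probability density of mean zero, and
\[
\Lambda(p)=\ln\int_{\RR^d}e^{p\cdot z}\omega(z)\dd z
\]
is finite for all $p$. The rate is $\beta(x,a)=\mu(x,a)\,b(a)$, where $\mu$ and $b$ are Borel functions such that, for some $k\ge0$,
\[
0<\mu_-\le\mu\le\mu_+,\qquad (1+a)^{-k}\le b(a)\le1,\qquad \int_0^\infty b=\infty .
\]
The function $\mu$ is uniformly continuous in $x$, uniformly in $a$.
\end{hyp}

The main example is the subdiffusive model
\begin{equation}\label{eq:model}
\omega(z)=(2\pi)^{-d/2}e^{-|z|^2/2},\qquad \beta(x,a)=\frac{\mu(x)}{1+a},\qquad 0<\mu_-\le\mu\le\mu_+<1 .
\end{equation}
Other variances reduce to this one by a dilation of $x$. Hypothesis~\ref{hyp:coef} also allows exponential, stretched exponential and irregular tails for the residence times. Their survival function and density are
\[
\Psi(x,a)=\exp\Big(-\int_0^a\beta(x,s)\dd s\Big),\qquad \Phi=\beta\,\Psi .
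\]

\subsection{Hyperbolic limit and the Hamilton-Jacobi equation}

As in \cite{CGM}, the unknown is the Hopf-Cole transform of the boundary value,
\[
\psi_\e(t,x)=-\e\ln n_\e(t,x,0).
\]
Its formal limit satisfies $\iint\Phi(x,a)\,\omega(z)\exp(a\,\partial_t\psi_0+z\cdot\nabla\psi_0)\dd z\dd a=1$. With an initial value $v$, this reads
\begin{equation}\label{eq:HJ}
\partial_t\psi_0+H(x,\nabla\psi_0)=0,\qquad \psi_0(0,\cdot)=v,
\end{equation}
where $H\ge0$ is defined by
\begin{equation}\label{eq:H}
V\big(x,H(x,p)\big)=\Lambda(p),\qquad V(x,\lambda)=-\ln\int_0^\infty\Phi(x,a)e^{-\lambda a}\dd a .
\end{equation}

Calvez, Gabriel and Mateos Gonz\'alez \cite[Theorem 2]{CGM} proved that $\psi_\e\to\psi_0$ locally uniformly for the model \eqref{eq:model} with constant $\mu$. Their initial phases are Lipschitz continuous and semi-concave, the initial ages lie in $[0,1]$, and the argument proceeds by compactness, without a rate. In their appendix they derive \eqref{eq:HJ} formally for a Lipschitz exponent $\mu(x)$ in dimension one, and leave its justification open. A related age-structured problem from evolutionary biology is studied in \cite{NPT}. The later works \cite{BGLQ,PT} concern a different scaling, which leads to a time-fractional equation.

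On the probabilistic side, large deviation principles are known for homogeneous renewal-reward processes with general waiting times \cite{LMZ,Z}. They give another route to qualitative convergence when $\beta$ does not depend on $x$. Markov jump processes in slowly varying media are treated in \cite{PPZ}. For the vanishing viscosity approximation, the optimal rate $\e|\ln\e|$ was found in \cite{CD,CG}. The result of \cite{CD} assumes a smooth, uniformly convex Hamiltonian. Here the approximation is non-local in time, and for \eqref{eq:model} the Hamiltonian is rough in $x$ and degenerates like $|p|^{2/\mu(x)}$ at $p=0$.

\subsection{Main hypotheses and results}

Set $\varpi=1$ if $a\,b(a)$ is bounded, as it is for \eqref{eq:model}, and $\varpi=1/\Psi$ otherwise. The initial condition enters only through the two phases $\underline v_\e\le\overline v_\e$ given by
\[
\underline v_\e(x)=-\e\ln\int_0^\infty n_\e^0(x,a)\,\varpi(x,a)\dd a,\qquad
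\overline v_\e(x)=-\e\ln\int_0^1 n_\e^0(x,a)\dd a .
\]

\begin{hyp}[Initial condition]\label{hyp:init}
The functions $\underline v_\e$ are bounded below uniformly in $\e$. Both $\underline v_\e$ and $\overline v_\e$ converge locally uniformly to a continuous function $v$.
\end{hyp}

Our first result contains \cite[Theorem 2]{CGM} and settles the problem left open there.

\begin{thm}[Convergence]\label{thm:conv}
Under Hypotheses \ref{hyp:coef} and \ref{hyp:init}, $\psi_\e$ converges locally uniformly on $[0,\infty)\times\RR^d$ to a viscosity solution $\psi_0$ of \eqref{eq:HJ}. If $v$ is Lipschitz continuous, $\psi_0$ is the unique Lipschitz continuous viscosity solution.
\end{thm}

It follows from a quantitative statement. We measure the regularity of the medium by
\[
w(\delta)=\sup_{x,\,a,\,|h|\le\delta}|\mu(x+h,a)+\mu(x-h,a)-2\mu(x,a)|,\qquad
r(\e)=\inf_{\delta>0}\Big(w(\delta)+\frac{\e^2}{\delta^2}\Big).
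\]
Note that $r(\e)\to0$ as $\e\to0$, and that $r=0$ in a homogeneous medium.

\begin{thm}[Error estimate]\label{thm:rate}
Assume Hypothesis \ref{hyp:coef}. Let $v$ be Lipschitz continuous, let $\psi_0$ be the Lipschitz solution of \eqref{eq:HJ}, and set $\iota_\e=\max(\|\underline v_\e-v\|_\infty,\|\overline v_\e-v\|_\infty)$. For all $\e>0$, $t\ge0$ and $x\in\RR^d$,
\begin{equation}\label{eq:rate}
|\psi_\e(t,x)-\psi_0(t,x)|\le\iota_\e+C\,t\,r(\e)+C\,\e\ln(2+t/\e).
\end{equation}
The constant $C$ depends only on $d$, $\omega$, $b$, $\mu_\pm$ and an upper bound for $\Lip v$.

For the model \eqref{eq:model} in dimension one, \eqref{eq:rate} also holds with $r(\e)$ replaced by $\sup_{|x-y|\le\e}|\mu(x)-\mu(y)|^2$.
\end{thm}

For the model \eqref{eq:model}, these bounds are sharp in every dimension and every H\"older class. We write $C^\alpha$ for $C^{0,\alpha}$ if $\alpha\le1$, and for $C^{1,\alpha-1}$ if $1<\alpha\le2$.

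\begin{thm}[Optimal rates]\label{thm:opt}
Consider the model \eqref{eq:model} with $n_\e^0=e^{-v/\e}\mathbf 1_{[0,1]}(a)$. For $0<\alpha\le2$, let
\[
\varrho(\e)=\begin{cases}
\e^{2\alpha}&\text{if } d=1\text{ and }\alpha<1/2,\\
\e^{2\alpha/(2+\alpha)}&\text{if } d\ge2\text{ and }\alpha<2,\\
\e|\ln\e|&\text{in all other cases.}
\end{cases}
\]
\begin{enumerate}
\item[(i)] For $\e\le1/2$ we have $\|\psi_\e-\psi_0\|_{L^\infty([0,T]\times\RR^d)}\le C\varrho(\e)$, where $C$ depends only on $T$, $d$, $\alpha$, $\mu_\pm$ and upper bounds for $\|\mu\|_{C^\alpha}$ and $\Lip v$.
\item[(ii)] There are $c,K>0$ such that, for every small $\e$, some pair $(\mu,v)$ with $\frac14\le\mu\le\frac34$ and $\|\mu\|_{C^\alpha}+\Lip v\le K$ satisfies $\|\psi_\e-\psi_0\|_{L^\infty([0,1]\times\RR^d)}\ge c\,\varrho(\e)$.
\end{enumerate}
\end{thm}

For a Lipschitz exponent, the optimal rate is thus $\e|\ln\e|$ on the line and $\e^{2/3}$ in higher dimensions. The pair that we construct in (ii) is independent of $\e$, except when $d=1$ and $\alpha<1/2$.

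\begin{rem}[About the method]
Positions and residence times are handled separately. Given the visited positions, the residence times are independent, and Chernoff's bound for their sum is accurate up to a polynomial factor, whatever their tails. What remains is a functional of a light-tailed random walk. Its Hamiltonian $\Lambda$ is locally uniformly convex, although $H$ need not be. We rely on several classical ideas: semi-concavity of value functions \cite{CS}, lower bounds by control and relative entropy \cite{DE}, and, in dimension one, exponentially weighted energy estimates \cite{A} and the Riccati form of the WKB method.
\end{rem}

\subsection{Organization of the article}

Section~\ref{sec:H} collects the properties of $V$ and $H$. Section~\ref{sec:red} reduces Theorems \ref{thm:conv} and \ref{thm:rate} to two estimates on a random walk, proved in Sections \ref{sec:main} and \ref{sec:1d}. Section~\ref{sec:opt} gives the examples for Theorem~\ref{thm:opt}.

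Unless stated otherwise, $c$ and $C$ are positive constants with the dependence described in Theorem~\ref{thm:rate}, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Properties of the Hamiltonian}\label{sec:H}

Primes on $V$ denote derivatives in $\lambda$. For $\lambda>0$, $V'$ and $-V''$ are the mean and the variance of the probability density
\[
g_{x,\lambda}(a)=\Phi(x,a)\,e^{V(x,\lambda)-\lambda a}.
\]
Hence $V(x,\cdot)$ is increasing and strictly concave, with $V(x,0)=0$. Set $B(a)=\int_0^ab\le a$.

\begin{prop}\label{prop:V}
We have $|V(x,\lambda)-\ln(1+\lambda)|\le C$ for all $\lambda\ge0$. For $\lambda>0$ in a bounded range, with constants depending on that range,
\[
V'\ge c,\qquad |V''|\le \frac C{\lambda^{2}},\qquad \int_0^\infty B\,g_{x,\lambda}\le C,\qquad
|V(x,\lambda)-V(y,\lambda)|\le C\|\mu(x,\cdot)-\mu(y,\cdot)\|_\infty .
\]
\end{prop}

\begin{proof}
We have $\Phi\le\mu_+$ everywhere and $\Phi\ge c$ for $a\le1$. This gives the first claim and $V'\ge c$. In a bounded range, $g_{x,\lambda}\le C\Phi e^{-\lambda a}$, and $\Phi\le\mu_+be^{-\mu_-B}$. This gives the next two bounds. The last one follows by integrating
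\[
|\Phi(x,a)-\Phi(y,a)|\le C\|\mu(x,\cdot)-\mu(y,\cdot)\|_\infty\; b\,(1+B)\,e^{-\mu_-B}.\qedhere
\]
\end{proof}

Since $\omega$ is a centred density, $\Lambda$ is smooth and non-negative, $D^2\Lambda$ is positive definite, and $\Lambda(p)\ge c|p|-C$. By Proposition~\ref{prop:V}, $H$ is well defined by \eqref{eq:H}. It is convex and superlinear in $p$, uniformly in $x$, and it is bounded and uniformly continuous on the sets where $p$ is bounded.

We use the following classical facts about such Hamiltonians; see \cite[Chapters 1 and 2]{T}, unbounded data being handled by truncation. For Lipschitz $v$, problem \eqref{eq:HJ} has a unique Lipschitz viscosity solution. It is given by the Lax-Oleinik formula
\[
\psi_0(t,x)=\inf_{\zeta(t)=x}\Big\{v(\zeta(0))+\int_0^tH^*(\zeta,\dot\zeta)\Big\},
\]
where $*$ denotes the Legendre transform in $p$, and $|\partial_t\psi_0|\le\sup\{H(x,p):x\in\RR^d,\ |p|\le\Lip v\}$. We may therefore fix constants $\lambda_*\ge1$ and $R\ge\Lip v$ such that, almost everywhere,
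\begin{equation}\label{eq:lip}
0\le-\partial_t\psi_0\le\lambda_*,\qquad|\nabla\psi_0|\le R,\qquad \Lambda(\nabla\psi_0)=V(x,-\partial_t\psi_0).
\end{equation}

We measure the cost of a jump $\xi\in\RR^d$ and of a residence time $\sigma>0$ by
\[
L(\xi)=\max_{|p|\le R+1}\big(p\cdot\xi-\Lambda(p)\big),\qquad
J(y,\sigma)=\max_{\lambda\ge0}\big(V(y,\lambda)-\lambda\sigma\big).
\]
The maximisers are unique. So $L$ and $J(y,\cdot)$ are $C^1$, and the maximisers are $\nabla L(\xi)$ and $-\partial_\sigma J(y,\sigma)$. The map $\nabla L$ is Lipschitz, since $\Lambda$ is uniformly convex on balls. Moreover
\[
0\le L\le\Lambda^*,\qquad (R+1)|\xi|-C\le L(\xi)\le(R+1)|\xi|,\qquad J\ge0,\qquad \lim_{\sigma\to0}J(y,\sigma)=\infty .
\]
Finally, $\cK=\{\nabla\Lambda(p):|p|\le R\}$ contains $0$. It is a compact subset of the open set $\nabla\Lambda(\RR^d)$, on which $\Lambda^*$ is smooth.

\begin{prop}[The subdiffusive model]\label{prop:power}
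For \eqref{eq:model}, we have $\lambda V'\asymp\lambda^2|V''|\asymp\min(1,\lambda^{\mu})$ for all $\lambda>0$. For $\lambda>0$ in a bounded range, $V\asymp\lambda^\mu$ and $0<-\partial_\mu V\le C(1+|\ln\lambda|)V$.
\end{prop}

\begin{proof}
Under $g_{x,\lambda}$, the variable $s=\lambda a$ has a density comparable to $(1+\lambda)\lambda^\mu(\lambda+s)^{-1-\mu}e^{-s}$. Its first two moments are at most $C\min(1,\lambda^\mu)$. It gives mass at least $c$ to $[0,1]$ and at least $c\min(1,\lambda^\mu)$ to $[2,3]$, which bounds its mean and variance from below. The other claims follow from the identity $1-e^{-V}=\int_0^\infty e^{-s}(1+s/\lambda)^{-\mu}\dd s$.
\end{proof}

\section{Reduction to a random walk}\label{sec:red}

From now on we measure time and space in units of $\e$. We keep the symbols $\mu$, $n$ and $v$ for $\mu(\e x,a)$, $n_\e(\e t,\e x,a)$ and $v(\e x)/\e$, and likewise for $\Phi,\Psi,V,H,\underline v,\overline v$. The function $\psi(t,x)=\psi_0(\e t,\e x)/\e$ solves \eqref{eq:HJ} and satisfies \eqref{eq:lip} with the same constants.

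Let $X_0=x$ and $X_{i+1}=X_i-z_i$, where the $z_i$ are independent with density $\omega$. Given $X$, let the $a_i$ be independent with densities $\Phi(X_i,\cdot)$. Define
\[
S_N=\sum_{i<N}a_i,\qquad W_N(\lambda)=\sum_{i<N}V(X_i,\lambda),\qquad
Q[v](t,x)=\sum_{N\ge0}\EE\big[e^{-v(X_N)};\,S_N\le t<S_{N+1}\big].
\]

\begin{lem}\label{lem:red}
With convolution in the space variable,
\[
(2+t)^{-C}\,\omega*Q[\overline v]\le n(t,\cdot,0)\le(2+t)^{C}\,\omega*Q[\underline v].
\]
\end{lem}

\begin{proof}
We have $n(t,\cdot,0)=\omega*j$, where $j=\int\beta n\dd a$. Integration along characteristics gives $j=j_0+\mathcal Tj$, with
\[
j_0(t,x)=\int_0^\infty n^0(x,a)\frac{\Phi(x,a+t)}{\Psi(x,a)}\dd a,\qquad
\mathcal Tj(t,x)=\int_0^t\Phi(x,a)\,(\omega*j)(t-a,x)\dd a .
\]
The minimal solution is $j=\sum_N\mathcal T^Nj_0$, while $Q[v]=\sum_N\mathcal T^N(\Psi e^{-v})$. The operator $\mathcal T$ is positive and only involves earlier times. It is thus enough to check that
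\[
(2+t)^{-C}\,\Psi(x,t)e^{-\overline v(x)}\le j_0(t,x)\le(2+t)^C\,\Psi(x,t)e^{-\underline v(x)} .
\]
The lower bound holds because $\Phi(x,a+t)\ge c(2+t)^{-k}\Psi(x,t)$ for $a\le1$. If $\varpi=1/\Psi$, the upper bound follows from $\Phi(x,a+t)\le\mu_+\Psi(x,t)$. If $a\,b(a)$ is bounded, it follows from $\Phi(x,a+t)\le\mu_+\Psi(x,a)$ and $\Psi(x,t)\ge(1+t)^{-C}$.
\end{proof}

For Lipschitz $v$ we write $Q=Q[v]$. The following two estimates are the core of the paper.

\begin{prop}\label{prop:main}
Let $\gamma>0$. Suppose that there is $\tilde\mu(x,a)\in[\mu_-,\mu_+]$, smooth in $x$, with
\begin{equation}\label{eq:slow}
|\mu-\tilde\mu|\le\gamma,\qquad|\nabla_x\tilde\mu|\le\gamma,\qquad|D_x^2\tilde\mu|\le\gamma^2 .
\end{equation}
Then $|\ln Q(t,x)+\psi(t,x)|\le C\big(\gamma t+\ln(2+t)\big)$.
\end{prop}

\begin{prop}\label{prop:1d}
For the model \eqref{eq:model} with $d=1$, suppose that $|\mu(x)-\mu(y)|\le\eta$ whenever $|x-y|\le1$. Then $|\ln Q(t,x)+\psi(t,x)|\le C\big(\eta^2t+\ln(2+t)\big)$.
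\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\tilde\mu$ be the convolution of $\mu$ with an even mollifier of radius $\delta/\e$. The Hessian of the mollifier is even and has zero integral. Hence both $\tilde\mu-\mu$ and $D^2\tilde\mu$ are integrals of second differences of $\mu$, and
\[
|\tilde\mu-\mu|\le w(\delta),\qquad |D^2\tilde\mu|\le Cw(\delta)\,\e^2/\delta^2 .
\]
Since $\tilde\mu$ is bounded, Landau's inequality gives $|\nabla\tilde\mu|^2\le C\|D^2\tilde\mu\|_\infty$. So \eqref{eq:slow} holds with $\gamma=C(w(\delta)+\e^2/\delta^2)$.

Replacing $v$ by $\underline v$ or $\overline v$ changes $\ln Q$ by at most $\iota_\e/\e$. Also $\omega*e^{-\psi}\asymp e^{-\psi}$ by \eqref{eq:lip}. Lemma~\ref{lem:red} and Proposition~\ref{prop:main} now give \eqref{eq:rate}, after returning to the original variables and optimising in $\delta$. Proposition~\ref{prop:1d} gives the last statement in the same way.
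\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Here we use the original variables. Let $\Xi$ be the rescaled position at time $t$ of the walk started at $x$, with one additional jump at time $0$. Set $\mathcal S_\e[u](t,x)=-\e\ln\EE e^{-u(\Xi)/\e}$, and fix a compact set of points $(t,x)$. By Lemma~\ref{lem:red},
\[
\mathcal S_\e[\underline v_\e]-o(1)\le\psi_\e\le\mathcal S_\e[\overline v_\e]+o(1).
\]
Let $-K$ be a lower bound for all $\underline v_\e$. Take Lipschitz functions $v_l\ge-K$ converging locally uniformly to $v$, with $v_l=v$ if $v$ is Lipschitz. By the previous proof, $\mathcal S_\e[v_l]$ converges uniformly on the compact set to the solution $\psi^l$ with datum $v_l$. There $\psi^l\le v_l\le K'$, with $K'$ independent of $l$.

The first bound in \eqref{eq:chernoff} below gives $\EE e^{|\Xi-x|/\e}\le Ce^{Ct/\e}$. Hence there is a ball $\mathcal B$ such that $\PP(\Xi\notin\mathcal B)\le e^{-(K+K'+1)/\e}$ for $\e\le1$. For any $u_1,u_2\ge-K$ it follows that
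\[
\mathcal S_\e[u_1]\ge\min\big(\mathcal S_\e[u_2]-\|u_1-u_2\|_{L^\infty(\mathcal B)},\,K'+1\big)-\e\ln2 .
\]
We apply this in both directions, to $v_l$ and each of $\underline v_\e,\overline v_\e$. On the compact set we get
\[
\limsup_{\e\to0}\ \sup|\psi_\e-\psi^l|\le\|v-v_l\|_{L^\infty(\mathcal B)} .
\]
So $(\psi^l)$ is a Cauchy sequence for locally uniform convergence, and $\psi_\e$ has the same limit. This limit solves \eqref{eq:HJ} by stability of viscosity solutions.
\end{proof}

We end with some crude bounds. From $\Phi\le\mu_+$ and Chernoff's inequality, for any $\lambda\ge0$,
\begin{equation}\label{eq:chernoff}
\PP(S_N\le t\mid X)\le\frac{(\mu_+t)^N}{N!},\qquad \PP(S_N\le t\mid X)\le e^{\lambda t-W_N(\lambda)} .
\end{equation}
Let $Q_N=\EE[e^{-v(X_N)};S_N\le t]$. The first bound gives $Q_N\le e^{-v(x)}(Ct)^N/N!$. We also have $Q\ge e^{-v(x)-\mu_+t}$ and $v-\lambda_*t\le\psi\le v$. Therefore
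\begin{equation}\label{eq:crude}
|\ln Q+\psi|\le Ct,\qquad Q\le2e^{-v(x)}+\sum_{1\le N\le Ct}Q_N .
\end{equation}

\section{Two-sided estimate in a slowly varying medium}\label{sec:main}

This section proves Proposition~\ref{prop:main}. By \eqref{eq:crude}, we may assume that $\gamma$ is small and $t$ is large. Let $\tilde\Phi$ and $\tilde\Psi$ be built from $\tilde\mu$. By \eqref{eq:slow},
\begin{equation}\label{eq:slowPhi}
|\ln\Phi-\ln\tilde\Phi|+|\nabla\ln\tilde\Phi|\le C\gamma\,(1+B(a)),\qquad|D^2\ln\tilde\Phi|\le C\gamma^2(1+B(a)),
\end{equation}
and the same bounds hold for $\Psi$ and $\tilde\Psi$.

\subsection{Upper bound on $Q$}

\paragraph*{Step 1: A value function with random potentials.}

\begin{lem}\label{lem:adapted}
Let $f_i\ge0$ be random smooth functions on $\RR^d$ such that $f_i$ is determined by $X_0,\dots,X_i$, $|\nabla f_i|\le C\gamma$ and $|D^2f_i|\le C\gamma^2$. For $n\ge1$, set
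\[
u_n(y)=\inf\Big\{\sum_{i<n}\big[f_i(Y_i)+L(Y_i-Y_{i+1})\big]\ :\ Y_0=x,\ Y_n=y\Big\}.
\]
Then, for $N\ge1$,
\[
\EE\exp\Big(u_N(X_N)-\sum_{i<N}f_i(X_i)\Big)\le\exp\big(C\gamma N+C\ln(N+1)\big).
\]
\end{lem}

\begin{proof}
Fix $n\ge1$, condition on $X_0,\dots,X_n$, and set $U=u_n+f_n$. This function is $(R+1+C\gamma)$-Lipschitz. Let $m=\min(n,\lceil1/\gamma\rceil)$. Comparing a path $Y_i$ with the two paths $Y_i\pm h\,(i-n+m)_+/m$, we get
\[
U(y+h)+U(y-h)-2U(y)\le C\Big(\frac1m+m\gamma^2\Big)|h|^2\le\kappa_n|h|^2,\qquad\kappa_n=C\Big(\frac1n+\gamma\Big).
\]
So $U$ is semi-concave. There is $p$, with $|p|\le R+1+C\gamma$, such that $U(X_n-h)\le U(X_n)+p\cdot h+\kappa_n|h|^2$ for all $h$.

Let $\Delta(z)=u_{n+1}(X_n-z)-U(X_n)$. In the identity $u_{n+1}(y)=\inf_\xi[U(y+\xi)+L(\xi)]$, we choose first $\xi=z$, and then $\xi=\nabla\Lambda(p)$, for which $L(\xi)\le p\cdot\xi-\Lambda(p)$. This gives
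\[
\Delta(z)\le(R+1)|z|,\qquad \Delta(z)\le p\cdot z-\Lambda(p)+\kappa_n|z-\nabla\Lambda(p)|^2 .
\]
Since $e^\Delta\le e^\ell+(\Delta-\ell)_+e^\Delta$ for every real $\ell$, we obtain
\[
\int e^{\Delta}\omega\le1+\kappa_n\int|z-\nabla\Lambda(p)|^2e^{(R+1)|z|}\omega(z)\dd z\le1+C\kappa_n .
\]
Thus passing from $n$ to $n+1$ multiplies the expectation in the statement by at most $1+C\kappa_n$. For $N=1$, that expectation is $\int e^L\omega\le C$.
\end{proof}

\paragraph*{Step 2: Comparison with $\psi$.}
Fix $1\le N\le Ct$ and $\lambda\in(0,\lambda_*]$, and write $W=W_N$. Let $g_i=g_{X_i,\lambda}$, with mean $\sigma_i=V'(X_i,\lambda)$. Consider the relative entropies
\[
F_i(y)=\int_0^\infty g_i\ln\frac{g_i}{\Phi(y,\cdot)},\qquad f_i(y)=\int_0^\infty g_i\ln\frac{g_i}{\tilde\Phi(y,\cdot)} .
\]
By \eqref{eq:slowPhi} and Proposition~\ref{prop:V}, the $f_i$ satisfy the assumptions of Lemma~\ref{lem:adapted}, and $|F_i-f_i|\le C\gamma$. Jensen's inequality and a direct computation give
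\[
V(y,\lambda')-\lambda'\sigma_i\le F_i(y)\quad\text{for all }\lambda'\ge0,\qquad\sum_{i<N}F_i(X_i)=W(\lambda)-\lambda W'(\lambda).
\]
By \eqref{eq:lip}, for each $\xi$ and almost every $(s,y)$,
\[
\sigma_i\,\partial_t\psi+\xi\cdot\nabla\psi\le\max_{|p|\le R}\big(p\cdot\xi-\Lambda(p)\big)+F_i(y).
\]
The right-hand side is continuous in $y$, so this inequality can be integrated along every segment of direction $(\sigma_i,\xi)$. Take $\xi=Y_i-Y_{i+1}$. On $[Y_{i+1},Y_i]$ we have $F_i\le f_i(Y_i)+C\gamma(1+|\xi|)$. The term $C\gamma|\xi|$ is absorbed by changing $p$ into $p+C\gamma\xi/|\xi|$, which has norm at most $R+1$. Hence, for all $s\ge0$,
\[
\psi(s+\sigma_i,Y_i)-\psi(s,Y_{i+1})\le f_i(Y_i)+L(Y_i-Y_{i+1})+C\gamma .
\]
We sum over $i$ and minimise over the paths from $x$ to $X_N$. Since $\sum\sigma_i=W'(\lambda)$, this bounds $\psi(W'(\lambda),x)$. The time bounds in \eqref{eq:lip} then give
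\begin{equation}\label{eq:sub}
\psi(t,x)\le v(X_N)+u_N(X_N)+C\gamma N+\lambda_*\big(W'(\lambda)-t\big)_+ .
\end{equation}

\paragraph*{Step 3: Choice of $\lambda$.}
Let $\mathcal G$ be a deterministic grid of $[1/t,\lambda_*]$, containing both endpoints, with mesh at most $t^{-3}$ and at most $Ct^3$ points. For every path $X$, some $\lambda\in\mathcal G$ satisfies
\[
\lambda_*\big(W'(\lambda)-t\big)_+\le\lambda\big(W'(\lambda)-t\big)+C .
\]
Indeed, we take $\lambda=1/t$ if $W'(1/t)\le t$, and $\lambda=\lambda_*$ if $W'(\lambda_*)\ge t$. Otherwise we take a grid point next to the root of $W'=t$, and use $|W''|\le CNt^2\le Ct^3$. For this $\lambda$, \eqref{eq:sub} yields
\[
\lambda t-W(\lambda)-v(X_N)\le-\psi(t,x)+u_N(X_N)-\sum_{i<N}f_i(X_i)+C(\gamma t+1).
\]
We insert this in the second bound of \eqref{eq:chernoff}. The resulting exponential is at most the sum of the same expressions over all $\lambda\in\mathcal G$, and Lemma~\ref{lem:adapted} applies to each term. Thus $Q_N\le\exp(-\psi+C\gamma t+C\ln t)$. By \eqref{eq:crude} and $\psi\le v$, the same bound holds for $Q$.

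\subsection{Lower bound on $Q$}

\paragraph*{Step 1: An almost optimal sequence of jumps.}

\begin{lem}\label{lem:step}
There is $C_0$ with the following property. If $\psi(s,y)<v(y)-C_0$, then there are $\sigma\in[c,s]$ and $\xi\in\cK$ such that
\[
\psi(s-\sigma,y-\xi)+\Lambda^*(\xi)+J(y,\sigma)\le\psi(s,y)+C\gamma .
\]
\end{lem}

\begin{proof}
Note that $s>0$, and let $\theta_0=\min(\gamma,s)$. The constant $A$ is fixed below, and we may assume $A\gamma\le1$. The function
\[
G(\theta,\tau,\zeta)=\psi(s-\tau,y-\zeta)+\theta L(\zeta/\theta)+\theta J(y,\tau/\theta)-A\gamma\theta
\]
tends to infinity as $\tau\to0$ or $|\zeta|\to\infty$, so it attains its minimum on $[\theta_0,1]\times(0,s]\times\RR^d$. The minimum is at most $G(\theta_0,\theta_0,0)\le\psi(s,y)+C\gamma$. For $\tau=s$ we have $G\ge v(y)-C$. So $\tau<s$ at a minimiser, if $C_0$ is large.

At that point set $\xi=\zeta/\theta$, $\sigma=\tau/\theta$, $p=\nabla L(\xi)$ and $\lambda=-\partial_\sigma J(y,\sigma)$. Then $\psi$ is touched from below at $(s-\tau,y-\zeta)$ by a $C^1$ function with gradient $(-\lambda,p)$. The bounds \eqref{eq:lip} and the supersolution property give
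\[
|p|\le R,\qquad\lambda\le\lambda_*,\qquad\Lambda(p)\ge V(y-\zeta,\lambda).
\]
The maximiser $p$ in the definition of $L(\xi)$ is interior. Hence $\xi=\nabla\Lambda(p)\in\cK$, $L(\xi)=\Lambda^*(\xi)$ and $|\zeta|\le C$. From $\lambda\le\lambda_*$ and concavity we get $\sigma\ge V'(y,\lambda_*)\ge c$. Finally, Proposition~\ref{prop:V} and \eqref{eq:slow} give
\[
\partial_\theta G=V(y,\lambda)-\Lambda(p)-A\gamma\le V(y,\lambda)-V(y-\zeta,\lambda)-A\gamma\le(C-A)\gamma ,
\]
with $C$ independent of $A$. Choosing $A>C$ forces $\theta=1$, and the lemma follows.
\end{proof}

We iterate Lemma~\ref{lem:step} from $(t-1,x)$ until its assumption fails. This takes $N\le Ct$ steps. We obtain points $Y_0=x,\dots,Y_N$ with $\xi_i=Y_i-Y_{i+1}\in\cK$, and times $\sigma_i\ge c$ with $\sum\sigma_i\le t-1$, such that
\begin{equation}\label{eq:path}
v(Y_N)+\sum_{i<N}\big[\Lambda^*(\xi_i)+J(Y_i,\sigma_i)\big]\le\psi(t,x)+C(\gamma t+1).
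\end{equation}

\paragraph*{Step 2: A converse to Chernoff's bound.}

\begin{lem}\label{lem:rev}
Let $N\ge0$, and let $a_0,\dots,a_{N-1}$ be independent with densities $\Phi(y_i,\cdot)$, for arbitrary points $y_i$. For $t>1$, their sum $S$ satisfies
\[
\PP(S\le t)\ge\frac c{N+1}\,\inf_{\lambda\ge0}\exp\Big(\lambda(t-1)-\sum_{i<N}V(y_i,\lambda)\Big).
\]
\end{lem}

\begin{proof}
If $\PP(S\le t)\ge1/2$, take $\lambda=0$. Otherwise let $\PP_\lambda$ be the product of the laws $g_{y_i,\lambda}$. Their means $V'\le V/\lambda$ tend to $0$ as $\lambda\to\infty$. By continuity, we can choose $\lambda$ with $\PP_\lambda(S\le t)=1/2$.

Take two independent samples $a,a'$ of $\PP_\lambda$, and set $S^{(l)}=\sum_{i<l}a_i'+\sum_{i\ge l}a_i$. With probability $1/4$ we have $S^{(0)}\le t<S^{(N)}$, and then $S^{(l)}\le t<S^{(l)}+a_l'$ for some $l<N$. The variable $S^{(l)}$ has the law of $S$ and is independent of $a_l'$. Moreover, for $s\ge0$,
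\[
\PP_\lambda(a'_l>s)\le e^{V(y_l,\lambda)-\lambda s}\le Ce^{\lambda-\lambda s}.
\]
Therefore
\[
\frac14\le CNe^\lambda\,\EE_\lambda\big[e^{-\lambda(t-S)};S\le t\big]=CN\,e^{-\lambda(t-1)+\sum_iV(y_i,\lambda)}\;\PP(S\le t).\qedhere
\]
\end{proof}

\paragraph*{Step 3: Steering the walk along a given path.}

\begin{lem}\label{lem:tube}
Let $Y_0=x,\dots,Y_M$ satisfy $\xi_i=Y_i-Y_{i+1}\in\cK$. There is a law $\PP^*$ for $(X_0,\dots,X_M)$ under which $D_n=X_n-Y_n$ satisfies
\[
|\EE^*D_n|\le C,\qquad\EE^*|D_n|^2\le C/\gamma,\qquad\EE^*|D_M|\le C,
\]
and whose entropy relative to $\PP$ is at most $\sum_{i<M}\Lambda^*(\xi_i)+C\gamma M+C\ln(M+1)$.
\end{lem}

\begin{proof}
Fix $\rho\in(0,1)$ such that the closed $2\rho$-neighbourhood of $\cK$ lies in $\nabla\Lambda(\RR^d)$. For a constant $A\ge2$ chosen below, define
\[
m_n=A+\min\big(1/\gamma,\ \rho(M-n)\big),\qquad\phi(m,D)=\sqrt{m^2+|D|^2}-m,
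\]
\[
\phi_n=\phi(m_n,D_n),\qquad e_n=\nabla_D\phi(m_n,D_n)=\frac{D_n}{m_n+\phi_n}.
\]
Under $\PP^*$, given the past, we draw $z_n$ from the exponential tilt of $\omega$ whose mean is $\xi_n+2\rho e_n$. Let $\EE_n^*$ denote the conditional expectation. Then
\[
D_{n+1}=D_n-2\rho e_n+\zeta_n,\qquad\EE_n^*\zeta_n=0,\qquad\EE^*_ne^{2\nu_0|\zeta_n|}\le C
\]
for some $\nu_0>0$.

Let $\Delta=\phi_{n+1}-\phi_n$. We have $0\le m_n-m_{n+1}\le\rho$ and $|\Delta|\le3+|\zeta_n|$. The Hessian of $\phi$ is bounded by $1/m$, so
\[
\Delta=(m_n-m_{n+1})\frac{\phi_n}{m_n+\phi_n}-2\rho|e_n|^2+e_n\cdot\zeta_n+O\Big(\frac{1+|\zeta_n|^2}{m_n}\Big).
\]
From $|D_n|^2=\phi_n^2+2m_n\phi_n$ we get $\phi_n/(m_n+\phi_n)\le|e_n|^2\le1$. Hence
\[
\EE_n^*\Delta\le-\rho|e_n|^2+\frac C{m_n},\qquad\EE_n^*\big[\Delta^2e^{\nu_0|\Delta|}\big]\le C|e_n|^2+\frac C{m_n}.
\]
For a small $\nu>0$ it follows that $\EE_n^*e^{\nu\Delta}\le1-c|e_n|^2+C/m_n$, where $\nu,c,C$ do not depend on $A$. If $\phi_n\ge A$, then $|e_n|^2\ge A/(2m_n)$. We fix $A$ so large that $\EE_n^*e^{\nu\Delta}\le1-1/m_n$ in that case. In all cases,
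\[
\EE_n^*e^{\nu\phi_{n+1}}\le\Big(1-\frac1{m_n}\Big)e^{\nu\phi_n}+\frac C{m_n}.
\]
Since $\phi_0=0$, induction gives $\EE^*e^{\nu\phi_n}\le C$. Thus $\EE^*|D_n|^2\le Cm_n$, which proves the second and third bounds, and $\EE^*|e_n|^2\le C/m_n$.

Next, $|e_n-D_n/m_n|\le\phi_n/m_n$, so $\EE^*D_{n+1}=(1-2\rho/m_n)\,\EE^*D_n+O(1/m_n)$. By induction $|\EE^*D_n|\le C$, and then $|\EE^*e_n|\le C/m_n$.

The relative entropy equals $\sum_n\EE^*\Lambda^*(\xi_n+2\rho e_n)$. By a second order Taylor expansion, it is at most $\sum_n\Lambda^*(\xi_n)+C\sum_{n<M}1/m_n$. The last sum is at most $\gamma M+C\ln(M+1)$.
\end{proof}

\paragraph*{Step 4: Conclusion of the proof.}
Extend the path of \eqref{eq:path} by $Y_i=Y_N$ for $i>N$. The new increments are $0\in\cK$, and $\Lambda^*(0)=0$. For a sequence of positions $y=(y_i)$, the probability of exactly $M$ jumps up to time $t$ is
\[
\Pi_M(y)=\int_{S_M\le t}\ \prod_{i<M}\Phi(y_i,a_i)\ \Psi(y_M,t-S_M)\dd a_0\cdots\dd a_{M-1}.
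\]
Let $\mathcal J=\sum_{i<N}J(Y_i,\sigma_i)$, which is at most $Ct$ since $\sigma_i\ge c$. Lemma~\ref{lem:rev} and $\sum\sigma_i\le t-1$ give
\[
\sum_{M\ge N}\Pi_M(Y)\ge c\,t^{-1}e^{-\mathcal J}\ge e^{-Ct}.
\]
By \eqref{eq:chernoff}, the terms with $M>C't$ contribute less than half of this sum if $C'$ is large. So there is $M\in[N,C't]$ with $\Pi_M(Y)\ge c\,t^{-2}e^{-\mathcal J}$.

Fix $a_0,\dots,a_{M-1}$ with $S_M\le t$, and put $a_M=t-S_M$. Write the integrand of $\Pi_M(y)$ as $\exp\sum_{i\le M}\varphi_i(y_i)$. By \eqref{eq:slowPhi}, there are vectors $\ell_i$ such that
\[
|\ell_i|\le C(1+a_i)\gamma,\qquad|\varphi_i(Y_i+D)-\varphi_i(Y_i)-\ell_i\cdot D|\le C(1+a_i)\big(\gamma+\gamma^2|D|^2\big).
\]
With the law of Lemma~\ref{lem:tube}, we thus have $\EE^*\varphi_i(X_i)\ge\varphi_i(Y_i)-C(1+a_i)\gamma$, and $\sum_i(1+a_i)\le Ct$. Jensen's inequality, in the form $\ln\EE e^F\ge\EE^*F-\operatorname{Ent}(\PP^*|\PP)$, gives
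\[
\ln\EE\exp\Big(-v(X_M)+\sum_i\varphi_i(X_i)\Big)\ge-v(Y_N)+\sum_i\varphi_i(Y_i)-\sum_{i<N}\Lambda^*(\xi_i)-C(\gamma t+\ln t).
\]
We exponentiate, integrate in the $a_i$, and use \eqref{eq:path}:
\[
Q(t,x)\ge\EE\big[e^{-v(X_M)}\Pi_M(X)\big]\ge\exp\big(-\psi(t,x)-C(\gamma t+\ln t)\big).
\]
This proves Proposition~\ref{prop:main}.\qed

\begin{rem}[Kernels with exponential tails]
If $\beta$ does not depend on $x$, we can take $R=\Lip v$ and $\gamma$ arbitrarily small. The radius $R+1$ may then be replaced by $R+\delta/3$ for any $\delta>0$, with $\rho$ and $\nu_0$ small. The proof of \eqref{eq:rate} only uses $\int\omega(z)e^{(R+\delta)|z|}\dd z<\infty$, which is the tail condition considered in \cite{CGM}.
\end{rem}

\section{The subdiffusive model in dimension one}\label{sec:1d}

We now prove Proposition~\ref{prop:1d}. On the line, an optimal path crosses the irregularities of the medium and cannot run along them, so their first order effect averages out. Set $\cE=\eta^2t+\ln(2+t)$. By \eqref{eq:crude} we may assume that $\cE/t$ is small, so that $\eta$ is small and $t$ is large.

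Fix $x$, and define
\[
p_\lambda=\sqrt{2V(\cdot,\lambda)},\qquad\cA_y(\lambda)=\Big|\int_x^yp_\lambda\Big|,\qquad
Z_y(\lambda)=\sum_{N\ge0}\EE\big[e^{-W_N(\lambda)};\,|X_N-y|\le1\big].
\]
By Proposition~\ref{prop:power}, for $y\ne x$ the derivative $\cA_y'=|\int_x^y V'/p_\lambda|$ decreases strictly from $\infty$ to $0$, and $\lambda|\cA_y''|\le C\cA'_y$.

We have $H^*(\cdot,u)=\sup_{\lambda\ge0}(p_\lambda|u|-\lambda)$. So every path from $y$ to $x$ in time $s$ has action at least $\cA_y(\lambda)-\lambda s$. When $\cA_y'(\lambda)=s$, equality holds for the monotone path of speed $1/\partial_\lambda p_\lambda$. The Lax-Oleinik formula becomes
\begin{equation}\label{eq:LO}
\psi(s,x)=\min_y\Big\{v(y)+\max_{\lambda\ge0}\big[\cA_y(\lambda)-\lambda s\big]\Big\}.
\end{equation}

\subsection{Estimates on the Green function}

\begin{lem}\label{lem:green}
Let $\lambda\ge0$ lie in a bounded range, and let $\lambda_0=C_1\cE/t$, with $C_1\ge1$ a large constant.
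\begin{enumerate}
\item[(i)] We have $Z_y(\lambda+\lambda_0)\le Ct\,e^{-\cA_y(\lambda)}$.
\item[(ii)] If $\lambda\ge\lambda_0$ and $\cA_y'(\lambda)\le t$, then $Z_y(\lambda)\ge e^{-\cA_y(\lambda)-C\cE}$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry, assume $y\ge x$. Write $p=p_\lambda$, $I=[y-1,y+1]$ and $\delta_hf=f(\cdot+h)-f$.

(i) Let $Z$ be a partial sum of the series $Z_y(\lambda+\lambda_0)$, seen as a function of the starting point $x'$. It has Gaussian tails, and
\begin{equation}\label{eq:res}
Z\le\mathbf 1_I+e^{-V(\cdot,\lambda+\lambda_0)}\,\omega*Z .
\end{equation}
Let $\Theta(x')=\int_{x'}^yp$ and $u=e^\Theta Z\in L^2$. We multiply \eqref{eq:res} by $e^{V(\cdot,\lambda+\lambda_0)+\Theta}u$, integrate, and use $V'\ge c$ and the symmetry of $\omega$:
\begin{equation}\label{eq:energy}
\int\big(e^{V(\cdot,\lambda)}+c\lambda_0\big)u^2\le C\|u\|_2+\iint\omega(z)\cosh(\delta_z\Theta)\,u(x')\,u(x'+z)\dd x'\dd z .
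\end{equation}
Set $\mathcal D=\frac12\int\omega(z)\|\delta_zu\|_2^2\dd z$. Since $\cosh\ge1$, the double integral is at most $\iint\omega\cosh(\delta_z\Theta)\,u^2-\mathcal D$.

Let $c_z(x')=\cosh(zp(x'))$, so that $\int\omega(z)c_z\dd z=e^{V(\cdot,\lambda)}$. By convexity, $\cosh(\delta_z\Theta)\le\int_0^1c_z(\cdot+\theta z)\dd\theta$. Symmetrising in $z$, we get
\[
\iint\omega\cosh(\delta_z\Theta)\,u^2-\int e^{V(\cdot,\lambda)}u^2\le-\frac12\int\omega(z)\int_0^1\!\!\int\delta_{\theta z}c_z\ \delta_{\theta z}(u^2)\dd x'\dd\theta\dd z .
\]
Proposition~\ref{prop:power} gives $|\partial_\mu p|\le C$, hence $|\delta_{\theta z}c_z|\le C\eta e^{C|z|}$. By Plancherel's identity and the bound $|e^{i\xi h}-1|^2\le C(1+h^2)(1-e^{-\xi^2/2})$,
\[
\|\delta_h(u^2)\|_1\le2\|u\|_2\|\delta_hu\|_2\le C(1+|h|)\|u\|_2\,\mathcal D^{1/2}.
\]
So \eqref{eq:energy} becomes
\[
c\lambda_0\|u\|_2^2\le C\|u\|_2+C\eta\|u\|_2\mathcal D^{1/2}-\mathcal D\le C\|u\|_2+C\eta^2\|u\|_2^2 .
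\]
For large $C_1$ we obtain $\|u\|_2\le C/\lambda_0\le Ct$. Then \eqref{eq:res} and the Cauchy-Schwarz inequality give $u(x)\le Ct$, which proves (i).

(ii) Let $\eta'=\eta(1+|\ln\lambda|)$. Since $\lambda\ge\eta^2$, $p\ge c\lambda^{\mu_+/2}$ and $\mu_+<1$, the ratio $\eta'/p$ is uniformly small. By Proposition~\ref{prop:power}, a mollification $\bar p$ of $p$ at scale one satisfies $|\bar p-p|+|\partial_x\bar p|\le C\eta'\bar p$. For a large constant $K$, the functions $\bar p-K\eta'$ and $\bar p+K\eta'$ are therefore a subsolution and a supersolution of the Riccati equation
\[
\partial_xq+q^2=p^2 .
\]
Solving forward from starting points that tend to $-\infty$, we obtain a solution $q$ on $\RR$ between them. In particular $|q-p|\le C\eta'$ and $q\asymp p$. Dividing the equation by $q$ gives
\[
\int_x^y(q-p)=-\frac12\big[\ln q\big]_x^y+\frac12\int_x^y\frac{(q-p)^2}q\le C\ln t+C\eta^2\int_x^y\frac{V'}p\le C\cE .
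\]
Here we used $\lambda\ge1/t$, then $(1+|\ln\lambda|)^2\le CV'$, and finally $\cA_y'(\lambda)\le t$.

Let $\mathbf B$ be a Brownian motion started at $x$, and $\tau$ its hitting time of $y$. Write $V=V(\cdot,\lambda)$. The function $h=\exp\int q$ solves $\frac12\partial_x^2h=Vh$ and is bounded on $(-\infty,y]$. By optional stopping,
\[
\EE\exp\Big(-\int_0^\tau V(\mathbf B_s)\dd s\Big)=\exp\Big(-\int_x^yq\Big)\ge e^{-\cA_y(\lambda)-C\cE}.
\]
Now let $Z$ denote $Z_y(\lambda)$ as a function of the starting point. For $\theta\in(0,1)$, the sequence $(\mathbf B_{\theta+i})_{i\ge0}$ is our walk started at $\mathbf B_\theta$. Given the path up to time $\tau$, the first term with $\theta+i\ge\tau$ lies in $I$ with probability at least $1/2$. By Jensen's inequality in $\theta$,
\[
\int_0^1\EE Z(\mathbf B_\theta)\dd\theta\ge\frac12\,\EE\int_0^1\exp\Big(-\sum_{\theta+i<\tau}V(\mathbf B_{\theta+i})\Big)\dd\theta\ge\frac12\,\EE\exp\Big(-\int_0^\tau V(\mathbf B_s)\dd s\Big).
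\]
The density of $\mathbf B_\theta-x$ is at most $\theta^{-1/2}\omega$. So the left-hand side is at most $2\,\omega*Z(x)\le CZ(x)$, which proves (ii).
\end{proof}

\subsection{Return to the time variable}

\paragraph*{Upper bound.}
Fix $\lambda_1\ge\lambda_*$ such that $p_{\lambda_1}\ge R+1$. We split $Q$ according to the final position. By \eqref{eq:chernoff} and Lemma~\ref{lem:green}(i),
\[
Q(t,x)\le e^{C\cE}\sum_{y\in x+\mathbb Z}e^{-\Gamma(y)},\qquad\Gamma(y)=v(y)+\max_{0\le\lambda\le\lambda_1}\big[\cA_y(\lambda)-\lambda t\big].
\]
We claim that $\Gamma(y)\ge\psi(t,x)$. Let $s=\cA'_y(\lambda_1)$. If $s\le t$, the maximum is global and the claim follows from \eqref{eq:LO}. If $s>t$, then
\[
\psi(t,x)\le\psi(s,x)+\lambda_1(s-t)\le v(y)+\cA_y(\lambda_1)-\lambda_1t\le\Gamma(y).
\]
The choice of $\lambda_1$ also gives $\Gamma(y)\ge\psi(t,x)+|x-y|-\lambda_1t$. So the sum is at most $Ct\,e^{-\psi(t,x)}$.

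\paragraph*{Lower bound.}
Let $s=t-1$, and let $y$ be a minimiser in \eqref{eq:LO}. If $y=x$, the bound $Q\ge e^{-v(x)}/(1+t)$ is enough. Otherwise we drop the index $y$ and define $\lambda^\circ$ by $\cA'(\lambda^\circ)=s$. As a function of time, the expression in braces in \eqref{eq:LO} touches $\psi(\cdot,x)$ from above at $s$, with slope $-\lambda^\circ$. Hence $\lambda^\circ\le\lambda_*$. Set
\[
\lambda=\max(\lambda^\circ,4\lambda_0),\qquad h=\sqrt{\lambda\lambda_0}\le\lambda/2 .
\]
Then $\cA'(\lambda)\le s$. On $[\lambda/4,2\lambda]$ we therefore have $\cA'\le Ct$ and $|\cA''|\le Ct/\lambda$. Lemma~\ref{lem:green} and Taylor's formula give
\[
\frac{Z(\lambda\pm h)}{Z(\lambda)}\le\exp\big(\mp h\cA'(\lambda)+C\cE\big).
\]
Let $\pi$ be the probability measure on finite paths $(X_0,\dots,X_N)$ obtained by normalising the series $Z(\lambda)$, and let $\Sigma=W_N'(\lambda)$. By concavity of $W_N$, the ratio above is at least $\int e^{\mp h\Sigma}\dd\pi$. By Markov's inequality, $|\Sigma-\cA'(\lambda)|\le C\cE/h$ on a set $\Omega$ of paths with $\pi(\Omega)\ge1/2$. Either $\cA'(\lambda)=s$ or $\lambda=4\lambda_0$. In both cases, on $\Omega$,
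\[
|\Sigma-s|\le Ct\sqrt{\lambda_0/\lambda},\qquad N\le C\Sigma\le Ct .
\]

By Proposition~\ref{prop:power}, the map $\lambda'\mapsto(\lambda')^{c}\,W_N'(\lambda')$ is non-increasing for some $c\in(0,1)$. So the maximiser of $W_N(\lambda')-\lambda's$ lies between $\lambda$ and $\lambda(\Sigma/s)^{1/c}$. On $\Omega$, it is within $C\lambda|\Sigma-s|/t$ of $\lambda$. By concavity,
\[
\max_{\lambda'\ge0}\big[W_N(\lambda')-\lambda's\big]\le W_N(\lambda)-\lambda s+C\lambda\frac{|\Sigma-s|^2}t\le W_N(\lambda)-\lambda s+C\cE .
\]
The residence time $a_N$ exceeds $t$ with probability at least $1/(1+t)$. Lemma~\ref{lem:rev}, whose proof does not use \eqref{eq:slow}, now shows that on $\Omega$
\[
\PP(S_N\le t<S_{N+1}\mid X)\ge e^{\lambda s-W_N(\lambda)-C\cE}.
\]
We sum over $\Omega$, and use Lemma~\ref{lem:green}(ii) and \eqref{eq:LO}:
\[
Q(t,x)\ge e^{-v(y)+\lambda s-C\cE}Z(\lambda)\ge e^{-v(y)-[\cA(\lambda)-\lambda s]-C\cE}\ge e^{-\psi(s,x)-C\cE}.
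\]
Since $\psi(s,x)\le\psi(t,x)+\lambda_*$, Proposition~\ref{prop:1d} is proved.\qed

\section{Optimality of the rates}\label{sec:opt}

For the data of Theorem~\ref{thm:opt} we have $\iota_\e=0$ and $w(\delta)\le C\delta^\alpha$, so $r(\e)\le C\e^{2\alpha/(2+\alpha)}$. Also $|\mu(x)-\mu(y)|\le C|x-y|^{\min(\alpha,1)}$ in the original variables. Part (i) thus follows from Theorem~\ref{thm:rate}.

We prove (ii) by three examples. The last two use the following observation, stated in the variables of Section~\ref{sec:red}. Suppose that $\lambda\ge0$ and that a function $h$ satisfies
\begin{equation}\label{eq:super}
e^{-v}\le h\le Ce^{C|x|},\qquad e^{-V(\cdot,\lambda)}\,\omega*h\le h .
\end{equation}
Then $Q_N\le e^{\lambda t}h(x)$ for all $N$, by \eqref{eq:chernoff}. From \eqref{eq:crude} and Lemma~\ref{lem:red} at time $1/\e$, we get
\begin{equation}\label{eq:superconc}
\psi_\e(1,0)\ge-\lambda-C\e|\ln\e| .
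\end{equation}

\subsection{The logarithmic term}

Take $\mu=1/2$ and $v=0$, in any dimension. Then $\psi_0=0$, $n$ does not depend on $x$, and $\int n\dd a\le1$. Since $n(t,a)=n(t-a,0)\Psi(a)$ for $a<t$, we get $\int_0^tn(s,0)\dd s\le(1+t)^{1/2}$. With $t=1/\e$, this yields
\[
\|\psi_\e-\psi_0\|_{L^\infty([0,1]\times\RR^d)}\ge\tfrac12\e|\ln\e|-C\e .
\]

\subsection{A narrow channel: $d\ge2$ and $\alpha<2$}

In the original variables, take $v(x)=x_1$ and
\[
\mu(x)=\frac34-\frac12\,\frac{|x_2|^\alpha}{1+|x_2|^\alpha}.
\]
Define $\lambda^\circ>0$ by $V(0,\lambda^\circ)=1/2$. By uniqueness and translation invariance, $\partial_{x_1}\psi_0=1$. Hence $V(x,-\partial_t\psi_0)\ge1/2$ almost everywhere, and by continuity $\psi_0(1,0)\le-\lambda^\circ$.

In the rescaled variables, $\partial_\mu V<0$ gives $V(x,\lambda^\circ)\ge\frac12+c\min(1,|\e x_2|^\alpha)$. Let
\[
h(x)=e^{-x_1}\chi(x_2),\qquad\chi(x_2)=1+e^{-x_2^2/(2\ell^2)},\qquad\ell=K\e^{-\alpha/(2+\alpha)}.
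\]
We have $\omega*\chi=\chi+\frac12\chi''+O(\ell^{-4})$. So $\ln(\omega*h/h)-\frac12$ is at most $-c\ell^{-2}$ for $|x_2|\le\ell/2$, and at most $C\ell^{-2}$ elsewhere. Since $(\e\ell)^\alpha=K^{2+\alpha}\ell^{-2}$, a large fixed $K$ gives, for small $\e$,
\[
e^{-V(\cdot,\lambda^\circ)}\,\omega*h\le e^{-c\ell^{-2}}h\quad\text{on }\RR^d .
\]
As $V'$ is bounded near $\lambda^\circ$, \eqref{eq:super} holds with $\lambda=\lambda^\circ-c'\ell^{-2}$. By \eqref{eq:superconc}, for small $\e$,
\[
\psi_\e(1,0)-\psi_0(1,0)\ge c\,\e^{2\alpha/(2+\alpha)} .
\]

\subsection{An oscillating exponent: $d=1$ and $\alpha<1/2$}

In the rescaled variables, take $\mu(x)=\frac12+\eta\cos2\pi x$ with $\eta=\e^\alpha$. In the original variables this family is bounded in $C^\alpha$. Fix $\lambda^\circ>0$, chosen below, and write $V=V(\cdot,\lambda^\circ)$ and $p=\sqrt{2V}$. For $v(x)=\int_0^xp$, the solution is $\psi=v-\lambda^\circ t$. So $\psi_0(1,0)=-\lambda^\circ$.

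We have $V=V_0-V_1\eta\cos2\pi x+O(\eta^2)$, where $V_0,V_1>0$ depend only on $\lambda^\circ$. Denote averages over a period by $\langle\cdot\rangle$, and let $\bar p=\langle p\rangle$. Then
\[
\langle V\rangle-\frac{\bar p^2}2=\frac12\big\langle(p-\bar p)^2\big\rangle=\frac{V_1^2\eta^2}{8V_0}+o(\eta^2).
\]
On $1$-periodic functions, the Markov operator $Pf(x)=\int\omega(z-\bar p)f(x-z)\dd z$ preserves averages, and its kernel is bounded below by an absolute constant. It therefore contracts oscillations. The series $\chi=\sum_{i\ge0}P^i(V-\langle V\rangle)$ converges and solves $\chi-P\chi=V-\langle V\rangle$. For small $\eta$ we have $\|\chi\|_\infty\le C_2V_1\eta$, with an absolute constant $C_2$.

Let $h=Ke^{-\bar px-\chi}$, with $K$ so large that $h\ge e^{-v}$. Hoeffding's lemma gives $\ln Pe^{-\chi}\le-P\chi+\frac12\|\chi\|_\infty^2$. Hence
\[
\ln\frac{e^{-V}\,\omega*h}h=-V+\frac{\bar p^2}2+\chi+\ln Pe^{-\chi}\le V_1^2\eta^2\Big(\frac{C_2^2}2-\frac1{8V_0}+o(1)\Big).
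\]
We fix $\lambda^\circ$ so small that $8V_0C_2^2\le1$. Then \eqref{eq:super} holds with $\lambda=\lambda^\circ-c\eta^2$. By \eqref{eq:superconc}, $\psi_\e(1,0)-\psi_0(1,0)\ge c\,\e^{2\alpha}$ for small $\e$. This completes the proof of Theorem~\ref{thm:opt}.\qed

\end{document}
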